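\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Classification of non-global conformal product structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal cover of a compact conformal product manifold of dimension $n\geq4$ is a global product, with exactly two families of exceptions. These are modelled on Hopf manifolds and on pairs of Reeb components. The structure is only assumed smooth, the fundamental group is arbitrary, and the Weyl connection need not be closed.
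\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

By de Rham's theorem, a parallel splitting of the tangent bundle of a compact Riemannian manifold comes from a product decomposition of its universal cover. The conformal analogue of such a splitting is a \emph{conformal product structure}, in the sense of Belgun and Moroianu \cite{BM}: an orthogonal splitting $TM=T_1\oplus T_2$ preserved by a Weyl connection $D$. In suitable local product coordinates the metric then reads
\begin{equation}\label{eq:local}
g=e^{2f_1}g_1+e^{2f_2}g_2,
\end{equation}
where $g_i$ is a metric on the $i$-th factor and $f_1,f_2$ depend on both variables \cite[Proposition~2.3]{MP}. A Weyl connection on a compact manifold may be incomplete, and the universal cover may fail to be a product. We determine when this happens.

The case of closed $D$ is well understood. Flat connections are covered by Fried's theorem on similarity manifolds \cite{Fried}. For non-flat ones the universal cover splits, by Matveev and Nikolayevsky \cite{MN} in the analytic case and by Kourganoff \cite{Kou} in general. Non-closed connections have been studied under assumptions on the metric, for instance in \cite{MP,JiangCurv}. In dimension three, Brunella and Ghys \cite{BG} classified the umbilical foliations, and Jiang \cite{JiangS3} constructed a conformal product structure on $S^3$. When both ranks equal two, the question belongs to complex geometry and is answered by a theorem of Beauville \cite{Beau}. A holomorphic analogue for K\"ahler manifolds is the subject of the preprint \cite{OAI}, which we do not use.

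Our starting point is Jiang's theorem \cite[Theorem~2.4]{Jiang} that a real-analytic conformal product structure on a compact \emph{simply connected} manifold is a global product. Analyticity enters there through Tarquini's theorem \cite{Tar}: a transversely analytic conformal foliation of codimension at least three on a compact manifold is Riemannian or transversely M\"obius. The smooth version of this dichotomy is a conjecture in \cite{Jiang,Kou}, but it appears as a theorem in Zhukova's paper \cite{Zhu}. Combined with \cite{Jiang}, her theorem removes analyticity for simply connected manifolds of dimension at least four. That argument needs a compact universal cover, since in the M\"obius case it uses the properness of the developing map.

Our main result, Theorem~\ref{thm:main}, removes both hypotheses: \emph{On a compact manifold of dimension at least four, every smooth conformal product structure lifts to a global product on the universal cover, unless it is of Hopf type or of Reeb type.} The two families are explicit, and their fundamental groups are virtually infinite cyclic.

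We first prove directly the form of the smooth dichotomy that we need, so the paper does not depend on \cite{Tar,Zhu}. The use of the Weyl tensor in this step goes back to \cite{FT,Tar}. Most of the work lies in the M\"obius case. A failure of the splitting produces a ``corner'' at infinity of the universal cover, and we study it by rescaling. The use of recurrence to obtain half-spaces and contracting deck transformations is Fried's idea \cite{Fried}. Here, however, the two factors scale independently and no affine structure is given. When one rank equals two, we also use the Beltrami argument of Ahlfors and Sullivan, in the form given for foliations by Ghys, G\'omez-Mont and Saludes \cite{GGS}.

Section~\ref{sec:prelim} contains the examples, the main theorem and the quoted results. Sections~\ref{sec:riem} and~\ref{sec:mob} deal with the Riemannian and M\"obius cases. Section~\ref{sec:low} completes the proof when a distribution has rank one or two.

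\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,g)$ is a smooth compact connected manifold without boundary, with a conformal product structure $TM=T_1\oplus T_2$. The ranks are $p,q\geq1$, and $n=p+q$. We call $T_1$ and its foliation $\F_1$ \emph{horizontal}, and $T_2$ and $\F_2$ \emph{vertical}. By \eqref{eq:local}, the holonomy of each foliation acts conformally on the leaves of the other. Conversely, two orthogonal complementary foliations with this property are umbilical, so they define a conformal product structure \cite[Proposition~2.4]{JiangS3}. An \emph{isomorphism} will mean a diffeomorphism which matches the two foliations and the conformal structures of their leaves.

Let $X$ be the universal cover of $M$, with the lifted structure, and let $\Gamma$ be the deck group. We say that $X$ \emph{splits} if $X\simeq M_1\times M_2$ with $T_i=TM_i$. In that case \eqref{eq:local} holds globally on $X$. We write $x_k\to\infty$ if $x_k$ leaves every compact subset of $X$.

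\begin{definition}\label{def:hopf}
The structure is of \emph{Hopf type} if $p,q\geq2$ and a finite cover of $M$ is isomorphic to
\[
\bigl((\R^p\times\R^q)\setminus\{0\}\bigr)/\langle(A_1,A_2)\rangle,
\]
where $A_1$ and $A_2$ are contracting linear similarities.
\end{definition}

\begin{definition}\label{def:reeb}
Write $S^q=\R^q\cup\{\infty\}$. For real numbers $a\leq b$ and $\omega\in\{0,\infty\}$, consider the open subset of $\R\times S^q$
\[
X_{a,b,\omega}=\bigl(\R\times(\R^q\setminus\{0\})\bigr)\cup\bigl((b,+\infty)\times\{0\}\bigr)\cup\bigl((-\infty,a)\times\{\omega\}\bigr).
\]
Let $A$ be a contracting linear similarity of $\R^q$. Let $f$ be an increasing diffeomorphism of $\R$ fixing $a$ and $b$, with $f(s)<s$ for $s>b$. For $s<a$ we require $f(s)>s$ if $\omega=0$, and $f(s)<s$ if $\omega=\infty$. The structure is of \emph{Reeb type} if, up to exchanging $T_1$ and $T_2$, $M$ or a double cover of $M$ is isomorphic to $X_{a,b,\omega}/\langle(f,A)\rangle$.
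\end{definition}

All these quotients are compact manifolds. In the second family, $\{s\geq b\}$ and $\{s\leq a\}$ cover two Reeb components, and $\{a\leq s\leq b\}$ covers a bundle over $(\R^q\setminus\{0\})/\langle A\rangle$ with fibre $[a,b]$. Any metrics in the given conformal classes of $T_1$ and $T_2$ define a conformal product structure. The universal cover never splits, because both $\R^q$ and $\R^q\setminus\{0\}$ occur as vertical leaves.

\begin{theorem}[Globalization]\label{thm:main}
Let $M$ be a compact connected manifold of dimension $n\geq4$ with a smooth conformal product structure. Then exactly one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the universal cover of $M$ splits;
\item the structure is of Hopf type;
\item the structure is of Reeb type.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, $X$ splits whenever $\pi_1(M)$ has no infinite cyclic subgroup of finite index. The case $\pi_1(M)=1$ contains Conjecture~2.12 of \cite{Jiang}. The bound $n\geq4$ is sharp, by the example on $S^3$ in \cite{JiangS3}.
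\end{remark}

A \emph{box} is a relatively compact open subset of $X$ on which the two foliations are those of a product of two balls. Every point is the centre of a box of uniform size. A map from a subset of a product to $X$ is \emph{adapted} if it sends the two families of slices into horizontal and vertical leaves. A horizontal path and a vertical path with the same origin \emph{span a rectangle} if they extend to an adapted map $[0,1]^2\to X$. This extension is unique. Paths are taken piecewise regular.

\begin{lemma}\label{lem:rect}
If every such pair of paths spans a rectangle, then $X$ splits. This is the case if the derivatives of the holonomy maps of one of the foliations are uniformly bounded.
\end{lemma}

\begin{proof}
The argument is classical; see \cite{BH}. Let $L_1,L_2$ be the universal covers of the two leaves through a base point. The far vertex of a rectangle does not change under small perturbations of the two paths with fixed ends. It therefore defines an adapted local diffeomorphism $L_1\times L_2\to X$. Horizontal and vertical paths lift through this map, since a rectangle carries them back to $L_1$ or $L_2$. So boxes are evenly covered, and the map is a diffeomorphism.

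If the holonomy of $\F_1$ has bounded derivative, a short vertical path stays short when it is moved along any horizontal path. It can thus be moved from box to box indefinitely. Subdividing a vertical path gives the required rectangle.
\end{proof}

We shall use four published results.

\begin{theorem}[Reeb \cite{Reeb}, Brunella \cite{Bru}]\label{thm:stab}
On a compact connected manifold, consider a transversely oriented foliation of codimension one, or a transversely holomorphic foliation of complex codimension one. If one leaf is compact with finite fundamental group, then all leaves are compact with finite holonomy.
\end{theorem}

\begin{theorem}[Duchamp--Kalka \cite{DK}, G\'omez-Mont \cite{GM}]\label{thm:finite}
For a transversely holomorphic foliation on a compact manifold $M$, let $\Theta$ be the sheaf of normal vector fields which are constant along the plaques and transversely holomorphic. Then $H^1(M,\Theta)$ is finite-dimensional.
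\end{theorem}

\begin{theorem}[Maskit \cite{Mas}]\label{thm:maskit}
Every plane domain is biholomorphic to a domain in the sphere whose holomorphic automorphisms are all M\"obius transformations.
\end{theorem}

\begin{theorem}[Beauville {\cite[Theorem~C]{Beau}}]\label{thm:beau}
Suppose that the tangent bundle of a compact complex surface is a sum of two holomorphic line bundles. Then either the universal cover is a product compatible with this sum, or it is $\CC^2\setminus\{0\}$ and the deck group contains a diagonal linear contraction.
\end{theorem}

The letters $c$ and $C$ denote positive constants which may change from line to line, and $B(r)$ is the Euclidean ball of radius $r$ about the origin.

\section{The Riemannian case}\label{sec:riem}

We show here that certain assumptions force the holonomy to be bounded, as it is for a Riemannian foliation.

\begin{proposition}\label{prop:riem}
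Let $q\geq3$. Suppose that some vertical leaf is not conformally flat, or that some horizontal leaf has compact universal cover. Then the holonomy maps of $\F_1$ have uniformly bounded derivatives, and $X$ splits.
\end{proposition}

\begin{proof}
For a conformal immersion $h$ between open subsets of vertical leaves, put
\[
h^*g=u^{-2}g,\qquad N=u+\frac{1+|du|^2}{u}.
\]
The Schouten tensor $P$ of the vertical leaves is bounded, and its transformation law is
\[
\nabla du=\frac{|du|^2}{2u}\,g+E,\qquad E=u(h^*P-P),\qquad |E|\leq C(u+u^{-1}).
\]
Thus $d(|du|^2/u)=2E(\nabla u,\cdot)/u$. Since $|du|\leq N$ and $|du|/u\leq N$, we obtain
\begin{equation}\label{eq:N}
|d\log N|\leq C(1+u^{-1}),\qquad |d\sqrt u|\leq\sqrt N,\qquad u''\geq \tfrac12N-C(u+u^{-1}),
\end{equation}
the last inequality holding along unit speed geodesics.

Fix a small $\ell_0>0$. Let $B$ be a closed vertical geodesic ball of radius $r<\ell_0$, and slide it by holonomy along a horizontal path starting in $B$. Let $\ell$ be the maximal length of the image of a radius. While $\ell\leq\ell_0$, the image lies in a box and the sliding can be continued. Moreover, by \eqref{eq:N},
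\begin{equation}\label{eq:harnack}
\max_BN\leq C\min_BN\qquad\text{while }\ell\leq\ell_0.
\end{equation}

Let $W\subset X$ be the set of points having a neighbourhood on which $u$ is bounded above, uniformly over all holonomy germs of $\F_1$. It is open, $\Gamma$-invariant, and a union of horizontal leaves.

\smallskip\noindent\emph{Step 1. If $N(z)\leq N_0$ for all holonomy germs at $z$, then $z\in W$.}
Take $B$ centred at $z$. While $\ell\leq\ell_0$, we have $u^{\pm1}\leq CN_0$ on $B$, and hence $\ell\leq CN_0r$. For small $r$ the value $\ell_0$ is never reached. So $u\leq CN_0$ for all germs at points of $B$, and $z\in W$.

\smallskip\noindent\emph{Step 2. $W\neq\emptyset$.}
A holonomy germ at $z$ depends only on an endpoint in the universal cover of the leaf of $z$. If this cover is compact, Step~1 applies. In the other case, let $\rho=|\mathrm{Weyl}|^{1/2}$ if $q\geq4$ and $\rho=|\mathrm{Cotton}|^{1/3}$ if $q=3$, computed on the vertical leaves. Then $\rho$ is bounded and $\rho\circ h=u\rho$, so $W\supset\{\rho>0\}$.

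\smallskip\noindent\emph{Step 3. If $r$ is small and the interior of $B$ lies in $W$, then $\ell$ never reaches $\ell_0$.}
Suppose that it does, for the first time, along a radius parametrized by $\tau\in[0,r]$. Let $h$ be the holonomy map at this time, and put $\nu=\max_BN$. From $\int_0^ru^{-1}d\tau=\ell_0$ we get $r\nu\geq\ell_0$ and $\min u\leq r/\ell_0$. By \eqref{eq:N}, $u\leq Cr^2\nu$ on $B$. With $r'=r-\ell_0/(2\nu)$, we have $\int_0^{r'}u^{-1}d\tau\geq\ell_0/2$.

Let $A$ be a large constant, and suppose that $u>A/\nu$ on $[0,r']$. For small $r$, \eqref{eq:N} and \eqref{eq:harnack} give $u''\geq c\nu$ there. Hence $u\geq A/\nu+c\nu(\tau-\tau_0)^2$, where $\tau_0$ is the minimum point of $u$ on $[0,r']$. This gives $\int_0^{r'}u^{-1}d\tau\leq CA^{-1/2}$, a contradiction.

So $u(y)\leq A/\nu$ at a point $y$ of this segment. The open ball of radius $\ell_0/(2\nu)$ about $y$ lies in the interior of $B$, and $u\leq C/\nu$ on it by \eqref{eq:N}. Its image therefore contains the vertical ball of a fixed radius $c_0$ about $h(y)$, and this ball lies in $W$. The centres of all vertical $c_0$-balls contained in $W$ form a set whose closure lies in $W$ and is compact modulo $\Gamma$. On this set $u\leq C_0$ for all germs, with $C_0$ independent of $r$. Applied to the inverse germ of $h$, this gives $C_0\geq\nu/A\geq\ell_0/(Ar)$, which is false for small $r$.

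\smallskip\noindent\emph{Step 4. $W=X$.}
Otherwise there is a ball $B$ as in Step~3 with a boundary point $z\notin W$. On the concentric closed ball of radius $r/2$, all holonomy maps satisfy $u\leq C_1$. Along a diameter, \eqref{eq:N}, \eqref{eq:harnack} and Step~3 give
\[
2C_1\geq\int_{-r/2}^{r/2}\Bigl(\frac r2-|\tau|\Bigr)u''\,d\tau\geq cr^2N(z)-Cr(C_1r+2\ell_0).
\]
So $N(z)$ is bounded over all germs at $z$, which contradicts Step~1.

By compactness of $M$, $u$ is uniformly bounded. Reversing paths bounds $u^{-1}$, and Lemma~\ref{lem:rect} applies.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $X$ does not split, then all leaves are conformally flat, and no leaf has compact universal cover.
\end{lemma}

\begin{proof}
Leaves of dimension at most two are conformally flat. Proposition~\ref{prop:riem}, applied to either foliation, thus proves the first claim. It also proves the second for leaves of codimension at least three. In codimension one or two we apply Theorem~\ref{thm:stab} on a cover of degree at most two. If all leaves are compact with finite holonomy, then local Reeb stability and the compactness of $M$ bound the derivatives of the holonomy maps, and $X$ splits.
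\end{proof}

\section{The M\"obius case}\label{sec:mob}

In this section \emph{$X$ does not split, $p,q\geq2$ and $\max\{p,q\}\geq3$.} Points of $\R^n=\R^p\times\R^q$ are written $z=(s,t)$. A \emph{chart} is an adapted local diffeomorphism $\varphi$ from an open subset of $\R^n$ to $X$ such that
\[
\varphi^*g=\lambda_1^2|ds|^2+\lambda_2^2|dt|^2
\]
for positive functions $\lambda_1,\lambda_2$. By Lemma~\ref{lem:reduce} and compactness, every point of $X$ is the centre of an injective chart on $B(1)\times B(1)$ with $c\leq\lambda_i\leq C$. We call these charts \emph{standard}. We use three elementary facts.

\begin{enumerate}[label=(C\arabic*)]
\item Near a common value, two charts differ by a map $(f_1(s),f_2(t))$ with $f_i$ conformal. Hence two charts on a connected set which agree near one point agree everywhere.
\item $|d_t\log\lambda_1|\leq C\lambda_2$ and $|d_s\log\lambda_2|\leq C\lambda_1$, since the leaves have bounded mean curvature.
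\item If $q\geq3$, Liouville's theorem gives a developing submersion $\dev:X\to S^q$, which in each connected chart is a M\"obius function of $t$. A vertical path is determined by its origin and its image under $\dev$. So $\varphi(s,t)=\varphi(s',t')$ forces $t=t'$, and the equality persists when $t$ moves along a path on which both sides are defined. The symmetric statement holds if $p\geq3$.
\end{enumerate}

A chart \emph{extends at} a boundary point $b$ of its domain if it agrees near $b$ with a chart defined around $b$. For a convex domain, extensions to balls centred on the boundary are compatible by (C1).

Suppose that $\varphi$ is a chart on $\R^n\setminus\{0\}$ and that $\gamma\varphi=\varphi F$, where $\gamma\in\Gamma$ and $F$ is a pair of contracting linear similarities. Then $\varphi$ induces a local diffeomorphism from a compact manifold to $M$, which is a finite covering. The structure is then of Hopf type. Our aim is to construct such a chart.

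\begin{lemma}[Koebe estimate]\label{lem:koebe}
Let $\alpha,\alpha'$ be injective conformal maps of $B(1)$ onto open subsets of a leaf $L$, with $\alpha(0)=\alpha'(0)$ and $|d\alpha(0)|\leq|d\alpha'(0)|$. Then $\alpha(B(\frac1{12}))\subset\alpha'(B(\frac12))$.
\end{lemma}

\begin{proof}
If $\dim L=2$, the universal cover of $L$ is a plane domain by Lemma~\ref{lem:reduce}. The claim follows from Koebe's one-quarter and growth theorems, since $12/121<1/8$.

If $\dim L\geq3$, the germ $f=\alpha'^{-1}\alpha$ is a M\"obius map. If $a$ is its pole, then $|f(x)|\leq|x||a|/|x-a|$, read as $|f(x)|\leq|x|$ for $a=\infty$. If $|a|<\frac12$, the round balls $B(1)$ and $f^{-1}(B(1))$ cover the sphere and have connected intersection. Then $\alpha$ and $\alpha'f$ define a covering of $L$ by the sphere, which is excluded. So $|a|\geq\frac12$, and $|f|<\frac12$ on $B(\frac1{12})$.
\end{proof}

Comparing with standard charts gives the following consequence.
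\begin{enumerate}[label=(C\arabic*),start=4]
\item If $\alpha:B(\rho)\to L$ is injective and conformal and $\lambda=|d\alpha(0)|$, then $|d\alpha|\leq C\lambda$ on $B(c\min\{\rho,1/\lambda\})$. If $\rho=\infty$, the image contains a ball of fixed radius about each of its points, so $\alpha$ is onto.
\end{enumerate}
In particular, \emph{there is no injective chart on $\R^n$.} Its image would be saturated for both foliations, hence equal to $X$.

A \emph{tube} is an injective chart on $\R^p\times V$, with $V\subset\R^q$ open and connected. By (C4) its horizontal slices are whole leaves. The horizontal part of a transition between two tubes is therefore a similarity. Let $U\subset X$ be the union of the images of all tubes.

\begin{lemma}\label{lem:compact}
Let $O\subset\R^n$ be open and connected. Let $\varphi_k$ be charts which are defined and injective on any given compact subset of $O$ for large $k$. Suppose that $z_k\to z\in O$, that $\varphi_k(z_k)$ is bounded, and that $c\leq\lambda_i(z_k)\leq C$ for $\varphi_k$. Then a subsequence converges on $O$ to an injective chart.
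\end{lemma}

\begin{proof}
By (C4), the restrictions of $\varphi_k$ to the two slices through $z_k$ form normal families near $z_k$. They determine $\varphi_k$ near $z_k$, so a subsequence converges near $z$ to a chart. Let $O'$ be the set of points near which this subsequence converges to a chart $\psi$.

Take $y\in O'$, put $\rho=\frac12\min\{1,\operatorname{dist}(y,\partial O)\}$, and choose $y_k\to y$ with $\varphi_k(y_k)=\psi(y)$. The restrictions $\alpha_k$ of $\varphi_k$ to the horizontal $\rho$-balls about $y_k$ take values in a single leaf. For a fixed large $j$, Lemma~\ref{lem:koebe} shows that the maps $\alpha_j^{-1}\alpha_k$ are defined and bounded on the balls of radius $\rho/24$. They converge near the centre, so by normality they converge throughout, to a conformal embedding. The vertical part of $\varphi_k$ along this ball is obtained by holonomy from its vertical part near $y$. Thus $O'$ contains the horizontal ball of radius $\rho/24$ about $y$, and likewise the vertical one. Hence $O'=O$. A local diffeomorphism which is a limit of injective ones is injective.
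\end{proof}

We use the lemma as follows. Let $\varphi$ be an injective chart, and let $A_k(s,t)=b_k+(a_ks,a_k't)$ with $a_k,a_k'>0$. Suppose that the charts $\varphi A_k$ satisfy the hypotheses on the domains and on $\lambda_i$. Since $M$ is compact, there are $\gamma_k\in\Gamma$ such that a subsequence of $\varphi_k=\gamma_k\varphi A_k$ converges to a chart $\psi$. We call $\psi$ a \emph{blow-up} of $\varphi$. Near any $z\in O$ we have $\varphi_k=\psi f_k$ with $f_k\to\id$. So for large $k$ and $l$, near $A_kz$,
\begin{equation}\label{eq:return}
\gamma_{kl}\,\varphi=\varphi F_{kl},\qquad\text{where}\quad\gamma_{kl}=\gamma_l^{-1}\gamma_k,\quad F_{kl}=A_lf_l^{-1}f_kA_k^{-1}.
\end{equation}

Given a horizontal unit vector $e_1$ and a vertical unit vector $e_2$, put
\[
e=e_1+e_2,\qquad Q=\{\sigma e_1+\tau e_2:\sigma,\tau\geq0\}\setminus\{0\}.
\]

\begin{definition}
A \emph{corner} is a chart on $K\cap B(\varepsilon)$ which does not extend at $0$, where $K$ is an open convex cone containing $e_1$ and $e_2$. It is \emph{balanced} if $\log(\lambda_1/\lambda_2)$ is bounded along some sequence $z_k\to0$ in $Q$.
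\end{definition}

If a corner is not balanced, then by connectedness $\lambda_1/\lambda_2$ tends to $0$ or to $\infty$ as $z\to0$ in $Q$.

\begin{lemma}\label{lem:diverge}
Let $\varphi$ be a chart near $Q\cap B(\varepsilon)$. If $\varphi(z_k)$ converges for some sequence $z_k\to0$ in $Q$, then $\varphi$ agrees near some point of $Q$ with a chart defined on a convex neighbourhood of $0$.
\end{lemma}

\begin{proof}
By symmetry assume $q\geq3$, and normalize $\dev\varphi=t$. Take an injective chart $\chi$ on $B(1)\times B(2\eta)$ centred at the limit point, with $\dev\chi=t$ and $\eta$ small. Write $z_k=(s_k,t_k)$, so that $\varphi(z_k)=\chi(s_k',t_k)$ with $s_k'\to0$. By (C3), $\varphi(s_k,\eta e_2)=\chi(s_k',\eta e_2)$, and in the limit $\varphi(\eta e_2)=\chi(\eta e_2)$. Near this point $\varphi=\chi\circ(f_1,\id)$, and the right side is defined near the segment $[0,\eta e_2]$.
\end{proof}

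\begin{lemma}\label{lem:corner}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A corner $\varphi$ is injective for small $\varepsilon$. As $z\to0$ in $Q$,
\[
\varphi(z)\to\infty,\qquad|z|\min\{\lambda_1,\lambda_2\}\leq C,\qquad|z|\max\{\lambda_1,\lambda_2\}\geq c.
\]
\item There is a chart which restricts to a corner for each of the cones $\{\langle z,e\rangle>\eta|z|\}$, $0<\eta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $q\geq3$. By (C3), a failure of injectivity near $0$ could be translated to a neighbourhood of $\varepsilon e_2/2$, where $\varphi$ is injective. Divergence follows from Lemma~\ref{lem:diverge}. If both $|z|\lambda_i$ tended to infinity along a sequence, a blow-up would be an injective chart on $\R^n$.

Let $Q_\rho$ be the part of $Q$ where $\sigma,\tau\leq\rho$. The images of its two outer sides cannot lie in a common box. Otherwise $\varphi(Q_\rho)$ would lie in that box by uniqueness of rectangles, contrary to divergence. Now suppose that both $|z_k|\lambda_i(z_k)$ tend to $0$. Applying (C2) and (C4) along a finite chain of balls shows that $|z_k|\lambda_i(|z_k|z)\to0$ locally uniformly for $z\in K$. The outer sides of $Q_{|z_k|}$ then have short images, a contradiction.

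(b) By Lemma~\ref{lem:rect}, some pair of regular arcs spans no rectangle. Extend them to immersions of unit balls into the two leaves through their origin. These have no adapted extension to $B(1)\times B(1)$. So for some even $m$ there is a maximal $\rho<1$ for which an adapted extension $\varphi$ exists on the convex set $\{|s|^m+|t|^m<\rho^m\}$. It is built from holonomy maps, so it is a chart in local conformal coordinates on the two balls. By maximality it fails to extend at some boundary point $(s,t)$. It does extend along the two axes, so $s\neq0$ and $t\neq0$. Both components of the normal at this point are therefore nonzero. Choose conformal coordinates centred there, scaled so that $e$ is an inner normal.
\end{proof}

By a \emph{truncated cone} $V$ we mean the intersection of a ball $B(\varepsilon)\subset\R^q$ with an open convex cone $V_\infty\neq\R^q$ containing $e_2$.

\begin{lemma}\label{lem:fat}
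Let $q\geq3$, and let $\beta$ be an injective conformal map from a truncated cone to a vertical leaf. If $\beta(\tau e_2)\to\infty$ as $\tau\to0$, then $\tau|d\beta(\tau e_2)|\geq c$ for small $\tau$.
\end{lemma}

\begin{proof}
Suppose that $\tau|d\beta(\tau e_2)|\to0$ along a sequence $\tau_k\to0$. In a standard chart centred at $\beta(\tau_ke_2)$, the germ of $\beta(\tau_k\,\cdot)$ at $e_2$ is a M\"obius map $m_k$. By (C4), $m_k\to0$ uniformly near $e_2$. So a subsequence tends to $0$ locally uniformly on $S^q\setminus\{a\}$, for some $a\neq e_2$. One of the arcs $[0,e_2]$ and $[e_2,\infty]$ of the ray through $e_2$ avoids $a$. For large $k$, the image of this arc under $\beta(\tau_k\,\cdot)$ stays in the standard chart, wherever it is defined. For the first arc, $\beta(\tau e_2)$ is then bounded as $\tau\to0$. For the second, $\beta(\tau_ke_2)$ stays at bounded distance from $\beta(\varepsilon e_2/2)$. Both contradict the hypothesis.
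\end{proof}

\begin{proposition}\label{prop:tube}
Let $q\geq3$, and let $\varphi$ be a tube on $\R^p\times V$, where $V$ is a truncated cone. Let $\Omega$ be the set of $s$ such that $\varphi$ extends at $(s,0)$. If $\emptyset\neq\Omega\neq\R^p$, then the structure is of Hopf type.
\end{proposition}

\begin{proof}
Extend $\varphi$ near $\Omega\times\{0\}$, and let $\Omega_0$ be a component of $\Omega$. The map $\varphi(\cdot,0)$ sends $\Omega_0$ onto an open subset of a horizontal leaf $L$, injectively by (C3). It is onto $L$. Indeed, take a standard chart whose central horizontal plaque meets the image. The nearby plaques over $V$ lie in the leaves $\varphi(\R^p\times\{t\})$. On them $s$ is a conformal coordinate independent of $t$, so $\varphi$ extends over the central plaque.

\smallskip\noindent\emph{Step 1. $\Omega$ is the complement of a point, and $L$ covers a compact leaf of $M$.}
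Let $b\in\partial\Omega_0$ lie on the boundary of a ball $B\subset\Omega_0$. Such points are dense in $\partial\Omega_0$. Take $b=0$, with inner normal $e_1$.

By Lemma~\ref{lem:diverge}, $\varphi(\tau e_2)\to\infty$ as $\tau\to0$. On the other hand, $\varphi(\sigma e_1+\tau e_2)$ converges for each small $\sigma>0$. By (C4) this forces $\lambda_1(\tau e_2)\to\infty$. We also have $c\leq\tau\lambda_2(\tau e_2)\leq C$, by Lemma~\ref{lem:fat} and because no blow-up is defined on $\R^n$.

Take $\tau_k\to0$ and blow up with $A_k(s,t)=(s/\lambda_1(\tau_ke_2),\tau_kt)$. The limit $\psi=\lim\gamma_k\varphi A_k$ is a tube on $\R^p\times V_\infty$, with the same bounds on $\tau\lambda_2$. Blow up $\psi$ in the same way and apply \eqref{eq:return} with $l\gg k$. This gives $\delta\in\Gamma$ and $t_0\in V_\infty$ such that $\delta\psi=\psi G$ near $\R^p\times\{t_0\}$, where $G=(G_1,G_2)$ and $|dG_2(t_0)|<1$. Here $G_1$ is a similarity whose linear part $G_1^0$ satisfies $\langle G_1^0e_1,e_1\rangle>0$.

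Write $\gamma_k\varphi A_k$ as $\psi f_k$ near $(0,t_0)$ and as $\psi f_k'$ near $G(0,t_0)$. The horizontal parts of $f_k$ and $f_k'$ are similarities. Put $\delta_k=\gamma_k^{-1}\delta\gamma_k$ and $t_k=\tau_kt_0$. Near $\R^p\times\{t_k\}$ we then have
\[
\delta_k\varphi=\varphi F^k,\qquad F^k=A_k(f_k')^{-1}Gf_kA_k^{-1},
\]
and
\[
F_1^k\to G_1^0,\qquad F_2^k(t_k)\to0,\qquad dF_2^k(t_k)\to dG_2(t_0).
\]
Choose $\sigma>0$ such that $\sigma e_1$ and $\sigma G_1^0e_1$ lie in $B$. Then both $\varphi(\sigma e_1,t_k)$ and its image under $\delta_k$ converge. Since $\Gamma$ acts properly, $\delta_k$ equals a fixed element $\gamma$ along a subsequence. Hence $\gamma\varphi=\varphi F$ near $(\sigma e_1,0)$, where
\[
F=(F_1,F_2),\qquad F_1=G_1^0,\qquad F_2(0)=0,\qquad|dF_2(0)|<1.
\]
So $\gamma$ preserves $L\simeq\Omega_0$ and acts on it by $F_1$. The identity $\gamma\varphi=\varphi F$ holds near all of $\Omega_0\times\{0\}$, and $\gamma$ has infinite order.

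The elements of $\Gamma$ which act on $L\simeq\Omega_0$ by similarities form a discrete group of similarities. As $F_1$ has infinite order and fixes $b$, it is not an isometry. For any $h$ in this group, the conjugates $F_1^mhF_1^{-m}$ are bounded as $m\to+\infty$ or as $m\to-\infty$. So $h$ commutes with a power of $F_1$, and fixes $b$. Every point $b$ chosen as above is the only fixed point of some element of the group, so these points all coincide. Since $p\geq2$, we get $\Omega=\Omega_0=\R^p\setminus\{0\}$, and $L/\langle\gamma\rangle$ is compact.

\smallskip\noindent\emph{Step 2. $F_1$ is a contraction.}
After a M\"obius change of $t$ and a shrinking of $V$, the map $F_2$ is linear. Let $\mu_i$ be the ratio of $F_i$, and put $\kappa=\log\mu_2/\log\mu_1$. For small $\eta$, the chart $\varphi$ extends equivariantly from a neighbourhood of a fundamental annulus of $F_1$ to the $F$-invariant set
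\[
Z=\{(s,t):s\neq0,\ |t|<\eta|s|^\kappa\}.
\]
This extension agrees with the tube, because $Z\cap(\R^p\times V)$ is connected. Suppose that $\mu_1>1$, and fix $s\neq0$ and $t\in V$. For large $m$, $\gamma^m\varphi(F_1^{-m}s,t)=\varphi(s,F_2^mt)$. The points $\varphi(F_1^{-m}s,t)$ and $\varphi(s,F_2^mt)$ both converge, which contradicts properness. Thus $\mu_1<1$ and $\kappa>0$.

\smallskip\noindent\emph{Step 3. $\varphi$ extends to $\R^n\setminus\{0\}$.}
Extensions of $\varphi|_Z$ to sets $\R^p\times Y$ are compatible by (C1). So there is a largest connected open set $Y$ with $V\subset Y\subset\R^q\setminus\{0\}$ over which $\varphi$ extends. By (C3) the extension is a tube. If $Y\neq\R^q\setminus\{0\}$, take a point $t'\in\partial Y\setminus\{0\}$ on the boundary of a ball contained in $Y$. Use a truncated cone with vertex $t'$ in this ball to define a set $\Omega'$ as in the statement. It contains all large $s$.

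If $\Omega'=\R^p$, then compactness and the chart on $Z$ give an extension over a neighbourhood of $t'$, contrary to maximality. Otherwise Step~1 shows that the leaf $L'$ over $t'$ covers a compact leaf of $M$. So $\Gamma L'$ meets vertical plaques in closed discrete sets. But for $s\neq0$ and large $m$, it contains the distinct points $\varphi(s,F_2^mt')=\gamma^m\varphi(F_1^{-m}s,t')$, which converge to $\varphi(s,0)$. This is again a contradiction. Hence $\varphi$ is an equivariant chart on $\R^n\setminus\{0\}$.
\end{proof}

\begin{proposition}\label{prop:unbalanced}
If $q\geq3$ and some corner satisfies $\lambda_1/\lambda_2\to\infty$, then the structure is of Hopf type.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:corner} and~\ref{lem:fat}, $c\leq\tau\lambda_2(\tau e_2)\leq C$, and so $\tau\lambda_1(\tau e_2)\to\infty$. For any sequence $\tau_k\to0$, the blow-up with $A_k(s,t)=(s/\lambda_1(\tau_ke_2),\tau_kt)$ is therefore a tube. Since $U$ is open and $\Gamma$-invariant, it follows that $\varphi(\{0\}\times V)\subset U$ for a small truncated cone $V$.

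As $V$ is simply connected, local tubes patch to a chart $\varphi'$ on $\R^p\times V$ with $\varphi'(0,t)=\varphi(0,t)$. It is injective by (C3). We have $\varphi=\varphi'\circ(f_1,\id)$ for a conformal germ $f_1$ fixing $0$. Hence $\varphi'$ extends at $(f_1(\sigma e_1),0)$ for small $\sigma>0$, but not at $0$. Proposition~\ref{prop:tube} applies.
\end{proof}

We turn to balanced corners, and assume $q\geq3$ by symmetry. Let $z_k$ be a sequence as in the definition, and put $\rho_k=|z_k|$. By Lemma~\ref{lem:corner}, $c\leq\rho_k\lambda_i(z_k)\leq C$. So there is a blow-up $\psi=\lim\gamma_k\varphi(\rho_k\,\cdot)$, defined on the whole cone. Call a chart \emph{escaping} if, along each ray $z+\tau e_2$ in its domain, it has no limit as $\tau\to+\infty$.

\begin{lemma}\label{lem:escape}
This blow-up $\psi$ is escaping, and does not extend at $0$.
\end{lemma}

\begin{proof}
If $\psi$ extended at $0$, it would send the outer sides of a small $Q_\rho$ into a box. So would $\varphi_k=\gamma_k\varphi(\rho_k\,\cdot)$ for large $k$. This was excluded in the proof of Lemma~\ref{lem:corner}.

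Suppose that $\psi(z+\tau e_2)\to x$, and take a box about $x$ with vertical coordinate $\dev$. The M\"obius maps $\dev\varphi_k$ converge to $\dev\psi$ uniformly on $S^q$. By (C3), for large $T$ and $k$, the point $\varphi_k(z+\tau e_2)$ stays in the box for all $\tau\geq T$ at which it is defined. Taking $\tau=\varepsilon/(2\rho_k)$ shows that $\gamma_k\varphi(\rho_kz+\varepsilon e_2/2)$ is bounded. The $\gamma_k$ then take finitely many values, which contradicts $\varphi(z_k)\to\infty$.
\end{proof}

Consider the convex cone $K_0=\{z:\langle z,e\rangle>10^{-4}|z|\}$.

\begin{lemma}\label{lem:rigid}
Let $\varphi_k$ and $\psi$ be escaping injective charts on $K_0$, with $\varphi_k\to\psi$. Write $\varphi_k=\psi f_k$ near $e$. For large $k$, the map $f_k$ is a pair of similarities.
\end{lemma}

\begin{proof}
The charts $\varphi'=\varphi_k(e+\cdot)$ and $\psi'=\psi(f_k(e)+\cdot)$ are defined near $\overline{K_0}$. Near $0$ we have
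\begin{equation}\label{eq:transition}
\varphi'=\psi'\circ(h_1,h_2),
\end{equation}
where $h_i(0)=0$ and $dh_i(0)\to\id$ as $k\to\infty$.

Suppose that the M\"obius map $h_2$ is not linear for infinitely many $k$. Rescale both charts by a homothety so that its pole $a$ has norm one. The pole of $h_2^{-1}$ is then $-dh_2(0)a$. After possibly exchanging the two charts and passing to a subsequence, $h_2^{-1}$ converges to
\[
m(t)=\frac{t+|t|^2a}{1+2\langle a,t\rangle+|t|^2},\qquad\text{with }|a|=1,\quad\langle a,e_2\rangle\geq0.
\]
The arc $m(\tau e_2)$, $\tau\geq0$, joins $0$ to $a$ inside $\{|t|\leq1,\ \langle t,e_2\rangle\geq0\}$. For $\tau\leq\frac1{10}$ it satisfies $|t|\leq\tau$ and $\langle t,e_2\rangle\geq\frac45\tau$.

We continue \eqref{eq:transition} in three stages. First we move along $(0,h_2^{-1}(\tau e_2))$ until $\tau=\frac1{10}$. The horizontal balls of radius $\frac1{40}$ about the endpoint and about its image lie in $K_0$. By Lemma~\ref{lem:koebe}, $h_1$ extends to $B(\frac1{960})$, with $|h_1|\leq\frac1{80}$. So we can next move horizontally to $s_1=10^{-3}e_1$. Finally we move vertically again, and obtain
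\[
\varphi'\bigl(s_1,h_2^{-1}(\tau e_2)\bigr)=\psi'\bigl(h_1(s_1),\tau e_2\bigr)\qquad\text{for all }\tau\geq\tfrac1{10}.
\]
Indeed, the path on the right lies in $K_0$, and for large $k$ the path on the left lies in a compact subset of $K_0$. The left side converges as $\tau\to\infty$, so $\psi'$ is not escaping. This is a contradiction.

Thus $h_2$ is linear, and \eqref{eq:transition} continues along the whole vertical ray. Lemma~\ref{lem:koebe} at height $\tau$ extends $h_1$ injectively to $B(c\tau)$. An injective conformal map $\R^p\to\R^p$ is a similarity.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that every corner is balanced, and let $\varphi$ be an escaping injective chart on $O$. There is at most one point $b$ such that $b+K_0\subset O$ and $\varphi|_{b+K_0}$ does not extend at $b$.
\end{lemma}

\begin{proof}
At such a point, blow up with $A_kz=b+\rho_kz$. By Lemmas~\ref{lem:escape} and~\ref{lem:rigid}, the maps $F_{kl}$ of \eqref{eq:return} are pairs of similarities. Their linear parts are positive multiples of maps which tend to the identity as $k,l\to\infty$. By (C1), $\gamma_{kl}\varphi=\varphi F_{kl}$ on the convex set $(b+K_0)\cap F_{kl}^{-1}(b+K_0)$. This set contains the far part of every ray whose direction is close to $e$. Fix a large $k$. As $l\to\infty$, $F_{kl}$ tends to the constant map $b$, and so its fixed point tends to $b$.

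Let $b'$ be a second such point. Let $\gamma',F'$ be given by \eqref{eq:return} at $b'$, with large indices and with $F'$ contracting. Let $y$ be the fixed point of $F'$, and put $G_l=F_{kl}F'F_{kl}^{-1}$. Composing the identities far out on the ray $\R_+e$, and using (C1), gives
\[
\gamma_{kl}\gamma'\gamma_{kl}^{-1}\,\varphi=\varphi\,G_l\qquad\text{on }(b+K_0)\cap G_l^{-1}(b+K_0).
\]
The linear part of $G_l$ is a fixed positive multiple of a map close to the identity, and its fixed point $F_{kl}(y)$ tends to $b$. So $G_l(b+e)$ stays in a compact subset of $b+K_0$. By properness, the $G_l$ take finitely many values. Hence $F_{kl}(y)=b$ for all large $l$.

Thus $y$ is the eventual value of $F_{kl}^{-1}(b)$, which depends neither on $F'$ nor on $b'$. The fixed points of the maps $F'$ approach $b'$, so $b'$ equals this value. The same applies to $b$ in place of $b'$.
\end{proof}

\begin{proposition}\label{prop:balanced}
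If every corner is balanced, then the structure is of Hopf type.
\end{proposition}

\begin{proof}
Put $H_\theta=\{\langle z,e_1+\theta e_2\rangle>0\}$. Blow up the chart of Lemma~\ref{lem:corner}(b). By Lemma~\ref{lem:escape}, we get an escaping injective chart $\varphi$ on $H_1$ which does not extend at $0$. Let $O$ be the union of all cones $b+K_0$ to which $\varphi$ extends. These extensions are compatible, because two such cones have a convex intersection which meets $H_1$. Every ray in direction $e_2$ enters $H_1$. So the extended chart is escaping, and it is injective by (C3). By Lemma~\ref{lem:unique}, $\varphi|_{b+K_0}$ extends at $b$ whenever $b\neq0$ and $b+K_0\subset O$.

Let $z\notin-\overline{K_0}$, and let $\tau_0$ be the infimum of those $\tau$ for which $z+\tau e+K_0\subset O$. Suppose that $\tau_0\geq0$. Every point $b$ of $z+\tau_0e+\overline{K_0}$ then satisfies $b\neq0$ and $b+K_0\subset O$, so $\varphi$ extends there. The part of this closed cone outside $H_1$ is compact. We can therefore decrease $\tau_0$, a contradiction. Hence $\tau_0<0$ and $z\in O$.

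In particular, $O\supset H_\theta$ for $|\theta-1|\leq10^{-4}$. Rescale $t$ and repeat the argument. This extends $\varphi$ to $H_\theta$ for every $\theta\geq1$, and the extensions agree near $Q$. Together they give a tube on $\R^p\times\{\langle t,e_2\rangle>0\}$ which extends at $e_1$ but not at $0$. Proposition~\ref{prop:tube} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p,q\geq3$]
Suppose that $X$ does not split. If some corner is not balanced, apply Proposition~\ref{prop:unbalanced}, exchanging the distributions if necessary. Otherwise apply Proposition~\ref{prop:balanced}.
\end{proof}

\section{Remaining low rank cases}\label{sec:low}

Suppose first that $X$ does not split, that one rank equals two, and that the other is at least three. Propositions~\ref{prop:unbalanced} and~\ref{prop:balanced} leave one configuration open. In it Lemma~\ref{lem:fat} is not available, and we use complex analysis instead.

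\begin{proposition}\label{prop:ranktwo}
Let $p\geq3$ and $q=2$. If $X$ does not split and some corner satisfies $\lambda_1/\lambda_2\to\infty$, then the structure is of Hopf type.
\end{proposition}

\begin{proof}
After passing to a double cover, $T_2$ is oriented and $\F_1$ is transversely holomorphic. Let $\dev:X\to S^p$ be the developing map of (C3).

\smallskip\noindent\emph{Step 1. A component of $U$.}
By Lemma~\ref{lem:corner}, $\tau\lambda_1(\tau e_2)\geq c$ and $\tau\lambda_2(\tau e_2)\leq C$. So $\tau^{1/2}\lambda_1(\tau e_2)\to\infty$. Choose $\tau_k\to0$ at which this function attains its maximum over $[\tau_k,\varepsilon/2]$. There $\tau\partial_\tau\log\lambda_1\leq-\frac12$, so $\tau_k\lambda_2\geq c$ by (C2), and hence $\tau_k\lambda_1\to\infty$. The blow-up $\psi=\lim\gamma_k\varphi A_k$ with $A_k(s,t)=(s/\lambda_1(\tau_ke_2),\tau_kt)$ is thus a tube.

Let $U_0$ be the component of $U$ containing its image, and let $\Gamma_0$ be the stabilizer of $U_0$. The map $\dev$ sends each horizontal leaf of $U_0$ bijectively onto $S^p$ minus a point. This point is locally constant, and we call it $\infty$. So
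\[
U_0=\R^p\times Y,
\]
where $Y$ is a connected Riemann surface and the first projection is $\dev$. The group $\Gamma_0$ acts by similarities on $\R^p$ and holomorphically on $Y$. The \emph{ratio} of an element means the ratio of its similarity.

The tube $\psi$ satisfies $\lambda_1(\tau e_2)\leq\tau^{-1/2}$ for $\tau\geq1$. By (C2), there is a sequence $\tau\to\infty$ along which $c\leq\tau\lambda_2\leq C$, while $\lambda_1\to0$. Blow up $\psi$ along this sequence. Then \eqref{eq:return} gives an element $\delta\in\Gamma_0$ of ratio greater than one. We place its fixed point in $\R^p$ at the origin.

For $t$ near $e_2$, the points $\gamma_k\varphi(\varepsilon e_1/2,\tau_kt)$ lie on the same horizontal leaves as $\gamma_k\varphi(0,\tau_kt)$. They lie in one slice $\{S_k\}\times Y$, and their derivative in $t$ is $O(\tau_k)$. By (C4),
\begin{equation}\label{eq:tiny}
\text{the metrics induced on }\{S_k\}\times Y\text{ tend to }0\text{ locally uniformly on }Y.
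\end{equation}

\smallskip\noindent\emph{Step 2. No two elements $a,b\in\Gamma_0$ of ratio greater than one generate a free semigroup.}
Suppose that they do. Take a closed disc $\Delta\subset Y$, and a relatively compact smooth domain $\Delta'\subset Y$ containing $\Delta$, $a\Delta$ and $b\Delta$. For fixed $S\in\R^p$, the points $w^{-1}S$ are bounded as $w$ runs over the words in $a,b$. This has two consequences.

First, $\{0\}\times w\Delta'$ lies in the $w$-translate of a fixed compact subset of $X$. By properness, the sets $w\Delta'$ have bounded overlap. Second, for $y\in\Delta$,
\[
\lambda_1(S,wy)=\lambda_1(w^{-1}S,y)/\operatorname{ratio}(w)\longrightarrow0
\]
uniformly as the length $|w|$ tends to infinity. The function $\lambda_1=|d\dev|^{-1}$ is continuous and positive on the closed set $\dev^{-1}(S)$. So $\{S\}\times w\Delta\to\infty$ in $X$.

By \eqref{eq:tiny}, for large $k$ there is a logarithmic cut-off function $f$ on the vertical leaf containing $\{S_k\}\times Y$ with the following properties. It has compact support, it equals $1$ on $\{S_k\}\times\Delta$, and its Dirichlet energy is as small as we wish. Regard $f$ as a function on $Y$, and let $f_w$ be the mean of $f\circ w$ over $\Delta$. Then $f_w=1$ for the empty word, and $f_w=0$ for all long words. Poincar\'e's inequality and the conformal invariance of the energy give
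\[
|f_{wa}-f_w|^2+|f_{wb}-f_w|^2\leq C\int_{w\Delta'}|df|^2.
\]
Let $w^-$ be $w$ without its last letter. Averaging over the branches of the binary tree and applying the Cauchy--Schwarz inequality, we get
\[
1\leq\sum_{|w|\geq1}2^{-|w|}|f_w-f_{w^-}|\leq\Bigl(\sum_{|w|\geq1}|f_w-f_{w^-}|^2\Bigr)^{1/2}\leq C\Bigl(\int_Y|df|^2\Bigr)^{1/2}.
\]
This is a contradiction.

If some $\gamma\in\Gamma_0$ moved $0\in\R^p$, high powers of $\delta$ and $\gamma\delta\gamma^{-1}$ would generate a free semigroup. So $\Gamma_0$ preserves $\{0\}\times Y$, and it acts freely and properly on $Y$.

\smallskip\noindent\emph{Step 3. Punctures of $Y$.}
Let $\{0<|t|<1\}\subset Y$ be a punctured disc whose centre is not a point of $Y$. Let $\Omega$ be the set of $s$ such that the corresponding tube extends at $(s,0)$. Then $\Omega\neq\R^p$, since otherwise the extension would be a tube over the full disc.

Suppose that the circle $\{s\}\times\{|t|=\rho\}$ bounds a disc in its vertical leaf, and that this disc contains the inner part $\{s\}\times\{0<|t|<\rho\}$. Then $s\in\Omega$ by the removable singularity theorem. This happens if $|t|\lambda_2(s,t)\to0$ as $t\to0$: small circles then bound small discs, which cannot contain the outer part.

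Hence, for $s\notin\Omega$, there are $t_j\to0$ with $|t_j|\lambda_2(s,t_j)\geq c$. The blow-up at the points $(s,t_j)$ with $\lambda_1,\lambda_2$ normalized to one is a tube. So a subsequence of $(s,t_j)$ converges in $U/\Gamma$, and therefore in its component $U_0/\Gamma_0$.

\smallskip\noindent\emph{Step 4. $\{0\}\times Y$ is a whole vertical leaf $L$.}
Let $L$ be the leaf containing $Y\simeq\{0\}\times Y$, so that $L\cap U_0=Y$. Choose a closed coordinate disc $\Delta\subset Y$ disjoint from its other $\Gamma_0$-translates. A polynomial $P$ defines the Beltrami coefficient $\overline{P(t)}$ on $\R^p\times\Delta$. Extend it by $\Gamma$-invariance, and by zero elsewhere. This gives a bounded Beltrami coefficient $\mu_P$ on $M$ which is constant along the horizontal plaques.

The equation $\bar\partial v=\mu_P$ has local solutions $v(t)\partial_t$ with modulus of continuity $r\log(1/r)$. Their differences define a class in $H^1(M,\Theta)$, as in \cite{GGS}. By Theorem~\ref{thm:finite}, this class vanishes for some $P\neq0$. We obtain a global solution $v$, which we regard as a vertical vector field on $X$.

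By Osgood's theorem and the compactness of $M$, the fields $v$ and $iv$ generate flows. These flows preserve $\dev$ and permute the horizontal leaves. They therefore preserve $U_0$ and $\partial U_0$. If $v(x)\neq0$, the composition of the two flows, as a function of the two times, is continuous and has an invertible derivative at $(0,0)$. So the orbit of $x$ contains a vertical neighbourhood of $x$. Every vertical neighbourhood of a point of $\partial U_0$ meets $U_0$. Hence $v=0$ on $\partial U_0$.

Extend $v|_Y$ by zero to $L$. The result is continuous. On the connected surface $L\setminus\Gamma_0\Delta$ it is holomorphic wherever it is nonzero, hence holomorphic by Rad\'o's theorem. It does not vanish identically there, since Stokes' formula would then give
\[
0=\int_\Delta P\,\bar\partial v=\int_\Delta|P|^2.
\]
So $L\setminus Y$ is discrete, and each of its points is a puncture of $Y$. Since $\Gamma_0$ acts properly on $L$, a sequence tending to such a puncture leaves every compact subset of $Y/\Gamma_0$. This contradicts Step~3, so $L=Y$.

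\smallskip\noindent\emph{Step 5. Conclusion.}
Each horizontal leaf meets $\Gamma L$ at most once. So $\Gamma L$ meets each box in at most one plaque, and $Y/\Gamma_0$ is compact. By \eqref{eq:tiny}, every compact subset of $Y$ embeds in a disc. Thus $Y$ is planar, and it is a plane domain by Koebe's uniformization theorem. By Theorem~\ref{thm:maskit}, we may regard $\Gamma_0$ as a Kleinian group. By cocompactness, $Y$ is a component of its domain of discontinuity.

Suppose that $\Gamma_0$ is non-elementary. For a suitable loxodromic element $h$ and large $m$, the element $\delta h^m$ is also loxodromic. So some loxodromic element has ratio different from one, and after inversion greater than one. High powers of it and of a suitable conjugate generate a free group, contrary to Step~2. Hence $Y$ is $\CC$ or $\CC^*$. The first case gives an injective chart on $\R^n$, so $Y=\CC^*$.

By \eqref{eq:tiny}, for large $k$ the unit circle of $\{S_k\}\times Y$ bounds a disc in its leaf. After replacing $t$ by $1/t$ if necessary, Step~3 shows that $S_k\in\Omega$ for the puncture $t=0$. One of the elements $\delta^{\pm2}$ has the form $\gamma(s,t)=(F_1s,\alpha t)$ with $|\alpha|<1$, and it generates a subgroup of finite index in $\Gamma_0$.

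If $F_1$ were expanding, both $(F_1^{-m}S_k,1)$ and its image $(S_k,\alpha^m)$ under $\gamma^m$ would converge in $X$. So $F_1$ is a contraction. If $s\notin\Omega$, Step~3 shows that $F_1^{-m}s$ is bounded along a sequence $m\to\infty$, and hence $s=0$. The inclusion of $U_0$ thus extends to an equivariant chart on $\R^n\setminus\{0\}$.
\end{proof}

We next treat rank one. Suppose that $p=1$, $q\geq3$, and that $X$ does not split. After passing to a double cover, $\F_1$ is the orbit foliation of a flow. By Lemma~\ref{lem:reduce}, there is a developing map $\dev:X\to S^q$ as in (C3). It is equivariant for an action of $\Gamma$ on $S^q$ by M\"obius maps. A horizontal leaf $\ell$ is \emph{hyperbolic} if it is preserved by an element whose derivative at $\dev(\ell)$ has norm different from one. It then covers an attracting or repelling closed orbit.

\begin{lemma}\label{lem:orbit}
If a horizontal path and a vertical path $\beta$ do not span a rectangle, then every neighbourhood of $\beta$ meets a hyperbolic leaf.
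\end{lemma}

\begin{proof}
Consider a point of $\beta$ just before the first point which cannot be slid along the horizontal path. Let $B$ be the largest open vertical round ball about it which can be slid. It is as small as we wish, and we identify it with its image in $S^q$. Its closure can be slid only for times $s$ smaller than some $s_0$. We obtain an adapted map $\varphi$ on $([0,s_0]\times B)\cup([0,s_0)\times\overline B)$ with $\dev\varphi(s,t)=t$.

Suppose that $t_0\in\partial B$ and that $\varphi(s,t_0)$ has an accumulation point as $s\to s_0$. Take a box about this point whose vertical factor is a round ball. Two round balls have connected intersection. So uniqueness of vertical lifts shows that $\varphi$ extends near $(s_0,t_0)$. This cannot happen for all $t_0$. Hence $x(s)=\varphi(s,t_0)\to\infty$ for some $t_0\in\partial B$. Choose coordinates with $t_0=0$ and $\infty\in B$.

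For each $x\in X$, choose a conformal embedding $\chi_x$ of $B(1)$ in the vertical leaf, centred at $x$, with $c\leq|d\chi_x|\leq C$. Put $m_s=\dev\chi_{x(s)}$ and $r(s)=|dm_s(0)|$. A given point $t\in B$ lies outside $m_s(B(1))$ for $s$ near $s_0$, since otherwise $x(s)$ would be at bounded distance from $\varphi(s,t)$. In particular, the M\"obius map $m_s$ has no pole in $B(1)$. So
\begin{equation}\label{eq:ball}
m_s(B(\theta))\supset B(\theta r(s)/2)\qquad\text{for }\theta\leq1.
\end{equation}
Since $B$ contains points arbitrarily close to $0$, it follows that $r(s)\to0$.

Choose $s_k\nearrow s_0$ such that $r(s)\geq r(s_k)/2$ on $[s_1,s_k]$, and put $r_k=r(s_k)$. After extraction, $\gamma_kx(s_k)\to x$ for some $\gamma_k\in\Gamma$. The M\"obius maps $n_k=\gamma_k^{-1}\dev\chi_x$ have no pole in a fixed small ball. On a smaller ball $|dn_k|$ is comparable to $r_k$, and $n_k^{-1}(0)\to0$. The element $\gamma=\gamma_l^{-1}\gamma_k$ acts on $S^q$ by $n_ln_k^{-1}$. For large $k$ and $l\gg k$, it therefore has an attracting fixed point $a$, with $|a|/r_l$ as small as we wish.

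By \eqref{eq:ball}, the point $a$ has a vertical lift $x'(s)$ close to $x(s)$ for every $s\in[s_k,s_l]$. These lifts form a horizontal path. The points $\gamma_kx'(s_k)$ and $\gamma_lx'(s_l)$ are close to $x$ and have the same image under $\dev$, so they lie on one plaque. Thus $\gamma$ preserves the leaf of this path, which is hyperbolic. Since $a$ is arbitrarily close to $0$ for fixed $k$, this leaf passes arbitrarily close to $\varphi(0,t_0)$.
\end{proof}

\begin{proposition}\label{prop:rankone}
If $p=1$, $q\geq3$ and $X$ does not split, then the structure is of Reeb type.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rect} and~\ref{lem:orbit}, there is a hyperbolic leaf $\ell$. Its stabilizer is infinite cyclic. Choose a generator $\gamma$ and coordinates on $S^q$ such that $\dev(\ell)=0$ and $\gamma$ acts by a contracting linear similarity $A$. Orient the flow so that the closed orbit is attracting.

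A thin $\gamma$-invariant neighbourhood of $\ell$ has the form $\{(s,t)\in\ell\times\R^q:|t|<R(s)\}$, with $\dev=t$. Here $R$ may be taken to increase to infinity along the flow. Let $\mathcal B$ be the union of the horizontal leaves meeting this neighbourhood. It is a component of the preimage of the basin of attraction. The map $\dev$ identifies its set of leaves with $\R^q$. Put $X^\circ=\mathcal B\setminus\ell$.

Take $x\in X^\circ$ and a path in $\R^q\setminus\{0\}$ starting at $\dev(x)$. This path has a vertical lift at points far enough along the orbit of $x$. The open set $X^\circ$ contains no hyperbolic leaf, so by Lemma~\ref{lem:orbit} the lift slides back to $x$. Thus each vertical leaf of $X^\circ$ covers $\R^q\setminus\{0\}$, which is simply connected. Consequently
\[
X^\circ\simeq\R\times(\R^q\setminus\{0\}),
\]
with the first coordinate $s$ increasing along the flow. Moreover, $X^\circ$ is open and closed in $\dev^{-1}(\R^q\setminus\{0\})$. The latter set is connected, since its complement is a closed one-dimensional submanifold. So the two sets are equal, and $X^\circ$ is dense.

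Punctured vertical plaques are connected, so $s$ extends to $X$. The map $(s,\dev):X\to\R\times S^q$ is a local diffeomorphism. It is injective on a dense open set, hence injective. Since $\mathcal B$ is dense, $\Gamma$ preserves $\mathcal B$, and with it $\ell$. Thus $\Gamma=\langle\gamma\rangle$, and $\gamma=(f,A)$ for an increasing diffeomorphism $f$.

The set $X\setminus X^\circ$ covers finitely many closed orbits. Each is attracting or repelling, since its holonomy is a nontrivial power of $A$. The argument above applies to each of them, and shows that its basin is dense and that its preimage is a single leaf. So there is one attracting orbit and at most one repelling orbit. There is a repelling one, because the basin of attraction is not compact. Let $\ell'$ be its lift, and put $\omega=\dev(\ell')\in\{0,\infty\}$.

Orbits in $X^\circ$ approach $\ell$ in the future and $\ell'$ in the past. So the open interval $s(\ell)$ is unbounded above, and $s(\ell')$ is unbounded below. These intervals are disjoint. For $\omega=0$ this follows from injectivity. For $\omega=\infty$, a common value would give a vertical leaf $S^q$, contrary to Lemma~\ref{lem:reduce}. Hence $X=X_{a,b,\omega}$ with $a\leq b$, and $f$ fixes $a$ and $b$.

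Finally, along $\ell$ the contracting generator $\gamma$ moves points against the flow, so $f(s)<s$ for $s>b$. Along $\ell'$, the generator which contracts at $\omega$ moves points with the flow. This gives the conditions on $f$ for $s<a$ in Definition~\ref{def:reeb}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Only the case $p=q=2$ remains. On a finite cover both distributions are oriented. Isothermal coordinates on the two local factors then make this cover a complex surface, on which $T_1$ and $T_2$ are holomorphic line bundles; compare \cite[Section~5]{Jiang}.

Suppose that $X$ does not split. By Theorem~\ref{thm:beau}, $X=\CC^2\setminus\{0\}$ and $\Gamma$ contains a linear contraction $\gamma$. By Hartogs' theorem, the holomorphic projection onto $T_1$ along $T_2$ extends over the origin, as a projection of rank one. In product coordinates at the origin, $\gamma$ is a pair of attracting holomorphic germs, and both are linearizable by Koenigs' theorem. Extending the linearizing coordinates by equivariance identifies $X/\langle\gamma\rangle$ with a quotient as in Definition~\ref{def:hopf}. So the structure is of Hopf type.

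The three alternatives exclude each other: the two families have different ranks, and their universal covers do not split.
\end{proof}

\end{document}
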